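# A nonlinear semiregularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchweitz and Flenner proved the variational Hodge conjecture for the Chern character of a sheaf $E$ whose semiregularity map $\sigma$ is injective on $\operatorname{Ext}^2(E,E)$. We show that it suffices that every nonzero $\xi\in\operatorname{Ext}^2(E,E)$ has some Yoneda power with $\sigma(\xi^k)\neq0$. More generally, the obstruction cone lies in the cone $N$ defined by all the equations $\sigma(\xi^k)=0$. This replaces $\dim\ker\sigma$ by $\dim N$ in the dimension estimates, and it gives the variational Hodge conjecture whenever the new estimate is attained. We construct simple sheaves with $\sigma=0$ on an arbitrarily large $\operatorname{Ext}^2$ and $N=\{0\}$.

## 1. Introduction

### 1.1. Setting

Let $\pi:\mathcal X\to S$ be a proper smooth map of complex spaces, let $0\in S$, and put $X=\pi^{-1}(0)$. We assume that $X$ is connected and that its Hodge–de Rham spectral sequence degenerates at $E_1$. This holds if $X$ is Kähler or algebraic.

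Put $\Lambda=\widehat{\mathcal O}_{S,0}$. Let $\mathbf{Art}_\Lambda$ be the category of local Artinian $\Lambda$-algebras with residue field $\mathbb C$, and let $X_A$ be the base change of $\mathcal X$ to $A\in\mathbf{Art}_\Lambda$.

Fix perfect complexes $E_1,\dots,E_r$ on $X$ and weights $c_1,\dots,c_r\in\mathbb Q$. The classical case is $r=1$, $c_1=1$. Put

$$v_p=\sum_i c_i\operatorname{ch}_p(E_i),\qquad T^j=\bigoplus_i\operatorname{Ext}^j(E_i,E_i),\qquad e=\dim T^1 .$$

The semiregularity maps of [BF] are defined in every degree $j$:

$$\sigma_q:T^j\to H^{q+j}(X,\Omega_X^q),\qquad \sigma_q(\xi)=\frac1{q!}\sum_i c_i\operatorname{Tr}\big(\xi_i\cdot(-\operatorname{At}E_i)^q\big).$$

For a set $I$ of positive integers, let $\sigma_I$ be the restriction of $(\sigma_{p-1})_{p\in I}$ to $T^2$.

We say that $v_p$ *remains Hodge* if, for all $A\in\mathbf{Art}_\Lambda$, the class

$$v_p\otimes1\in H^{2p}(X,\mathbb C)\otimes A=H^{2p}_{\rm dR}(X_A/A)$$

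lies in $F^p$. Near $0$ the Hodge filtration consists of subbundles compatible with base change [De, §5]. So for reduced $S$ this is the usual condition that the parallel transport of $v_p$ lies in $F^pH^{2p}(X_s)$ for all $s$ near $0$.

A *deformation* of $E=(E_i)$ over $A$ is a tuple of perfect complexes $G_i$ on $X_A$ with isomorphisms $G_i\otimes^L_A\mathbb C\simeq E_i$. For sheaves these are the usual flat deformations. There is a formal semiuniversal deformation (Proposition 8), with base ring

$$R=P/J,\qquad P=\Lambda[[x_1,\dots,x_e]].$$

The ideal $J$ is generated by the coordinates of a Kuranishi map $\kappa\in T^2\otimes\mathfrak m$, where $\mathfrak m$ is the maximal ideal of $P$. The ring $R_0=R/\mathfrak m_\Lambda R$ describes the deformations of $E$ on the fixed manifold $X$.

### 1.2. Previous results

Take $r=1$, and suppose that $v_p$ remains Hodge for $p\in I$.

* Extending Bloch [B], Buchweitz and Flenner proved that these classes remain algebraic if $E$ is a sheaf, $S$ is smooth and $\sigma_I$ is injective [BF, Theorem 5.1]. They also proved $\dim R_0\ge e-\dim\ker\sigma$ [BF, §7].
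* Pridham [Pr] proved that $\sigma_I$ annihilates all obstructions, for perfect complexes in algebraic families over arbitrary Artinian bases. Hence $\dim R\ge\dim_0S+e-\dim\ker\sigma_I$. Bandiera, Lepri and Manetti [BLM] gave a Chern–Simons proof for fixed $X$.
* Perry [Pe] proved that the relative moduli space is smooth at a semiregular object with $\operatorname{Ext}^{<0}=0$, in any semiorthogonal component of a smooth proper family. From this he derived twisted and equivariant semiregularity theorems, generalizing a result of Markman [Ma].

All these results use only the linear equation $\sigma(\xi)=0$.

On Calabi–Yau fourfolds one quadratic equation is also known: the obstruction cone is isotropic for Serre duality [BBJ, OT]. Park [Pa] proved the relative version, in which the square of the Kuranishi map is a period of $\operatorname{ch}_2$. Bae, Kool and Park [BKP] used isotropy to prove the variational Hodge conjecture on such fourfolds when a reduced virtual cycle is nonzero.

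### 1.3. New results

We find equations of every degree, in every dimension, with no Calabi–Yau assumption. Define the **semiregularity cone** to be the subscheme

$$N_I=\{\xi\in T^2:\ \sigma_{p-k}(\xi^k)=0\ \text{ for all }p\in I,\ 1\le k\le p\},$$

and put $\delta=\dim N_I$. The equations with $k=1$ define $\ker\sigma_I$, so $N_I\subseteq\ker\sigma_I$.

**Theorem 1.** *Suppose that $v_p$ remains Hodge for all $p\in I$.*

*(a) The graded ring $\bigoplus_{k\ge0}J^k/\mathfrak mJ^k$ is a quotient of the coordinate ring of $N_I$. The ideal $J$ has the same radical as an ideal generated by $\delta$ elements. In particular*

$$\dim R\ \ge\ \dim_0S+e-\delta .$$

*(b) If $N_I=\{0\}$ as a set and $S$ is reduced, then $R=\Lambda[[x_1,\dots,x_e]]$. That is, $E$ is unobstructed over $S$.*

**Theorem 2 (variational Hodge conjecture).** *Let $S$ be reduced, and suppose that $v_p$ remains Hodge for $p\in I$. Assume that $N_I=\{0\}$ as a set or, more generally, that $\dim R_0=e-\delta$.*

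*(i) Suppose that the $E_i$ are coherent sheaves. Then for every $s$ near $0$ there are coherent sheaves on $X_s$ whose Chern characters are the parallel transports of the $\operatorname{ch}(E_i)$. In particular every $v_p$ remains algebraic on the nearby algebraic fibres.*

*(ii) Suppose that $\pi$ is a smooth proper morphism of algebraic varieties, with $S$ irreducible. If some $v_p$ extends to a section of $R^{2p}\pi_*\mathbb Q$, then this section is algebraic on every fibre.*

*If $N_I=\{0\}$, the $E_i$ themselves extend over a neighbourhood of $0$, analytic in case (i) and étale in case (ii).*

Theorem 5.1 of [BF] is the case of a single sheaf with $\ker\sigma_I=0$ and $S$ smooth. Since objects of semiorthogonal components are perfect complexes, Theorem 1 also applies to the objects in Perry's smoothness theorem. Note that Theorem 2 allows $E$ to be obstructed.

Both theorems follow from the next formula, which needs no Hodge hypothesis. Its case $k=1$ is the formula of Bloch, Buchweitz–Flenner and Pridham.

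**Theorem 3.** *Let $1\le k\le p$, and let $A$ be an Artinian quotient of $P/\mathfrak mJ^k$. Then $v_p\otimes1\in F^{p-k}H^{2p}_{\rm dR}(X_A/A)$, and its image in $\operatorname{Gr}_F^{p-k}$ is*

$$\pm\frac{\sigma_{p-k}(\kappa^k)}{(2\pi i)^p\,k!}\ \in\ H^{p+k}(X,\Omega_X^{p-k})\otimes J^kA\ \subseteq\ \operatorname{Gr}_F^{p-k}.$$

Throughout, $\pm$ denotes a sign that depends only on degrees and conventions.

As an application we treat all $\mathbb P^n$-objects, semiregular or not.

**Corollary 4.** *Let $S$ be reduced and let $X$ have dimension $2n$ and trivial canonical bundle. Let $E$ be a perfect complex with $\operatorname{Ext}^*(E,E)=\mathbb C[h]/(h^{n+1})$, $\deg h=2$. Then $N_{\{n\}}=\{0\}$, so Theorem 2 applies whenever $\operatorname{ch}_n(E)$ remains Hodge.*

*More precisely, write $\kappa=fh$, so that $R=\Lambda/(f)$. If $\omega$ is a local generator of $\pi_*\Omega^{2n}_{\mathcal X/S}$, then*

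$$W:=\int_X\operatorname{ch}_n(E)\cup[\omega]=(\text{unit})\cdot f^n\quad\text{in }\Lambda .$$

Finally, the new hypothesis is strictly weaker than semiregularity, and the gap can be arbitrarily large.

**Theorem 5.** *(a) For every $\ell\ge1$ there are a smooth projective variety and a smooth connected subvariety $Z$, of some codimension $p$, with the following properties: $\dim\operatorname{Ext}^2(\mathcal O_Z,\mathcal O_Z)=\ell$, every $\sigma_q$ vanishes on this space, and $N_{\{p\}}=\{0\}$.*

*(b) For every $n\ge2$ there is a family of Calabi–Yau $2n$-folds over a smooth curve, with two sheaves $E_+,E_-$ on the central fibre, such that for nonzero weights $c_+,c_-$:*

* *$\ker\sigma_I\neq0$ for every $I$;*
* *$N_{\{n\}}=\{0\}$ if and only if $c_+\neq c_-$;*
* *if $c_+=c_-$, then every $v_p$ remains Hodge, but neither sheaf deforms along the family.*

In (b) the linear criterion never applies, while the nonlinear one applies to all weights except those for which the conclusion of Theorem 1(b) is false.

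**Method.** We compute the Chern character from a superconnection that is flat only modulo $J$. The components of the Chern form that are $k$ steps from type $(p,p)$ towards type $(0,2p)$ contain the obstruction at least $k$ times. The use of Chern–Weil theory for semiregularity follows [BLM]. The superconnections are those of Quillen [Qu] and Block [Bk]. Their Kuranishi theory on a fixed manifold is in [W], and we prove the relative version that we need.

## 2. A Dolbeault model for deformations

A *small extension* is a surjection $A\to B$ in $\mathbf{Art}_\Lambda$ whose kernel $\mathfrak a$ satisfies $\mathfrak m_A\mathfrak a=0$. All commutators are graded.

### 2.1. Forms

Let $\mathcal C^\bullet$ be the sheaf of smooth complex forms on $X$, and put $\mathcal C_A^\bullet=\mathcal C^\bullet\otimes A$. A *marking* of $X_A$ is a map of sheaves of $A$-algebras $\mathcal O_{X_A}\to\mathcal C^0_A$ that lifts $\mathcal O_X\subset\mathcal C^0$.

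Locally $X_A$ is a product, with coordinates $z_i$. By Taylor's formula, a local marking amounts to an arbitrary choice of images $w_i\in z_i+\mathcal C^0\otimes\mathfrak m_A$. The lifts of a marking along a small extension therefore form a torsor under the sheaf of smooth $(1,0)$-vector fields tensored with $\mathfrak a$. This sheaf is fine, so global lifts exist. Choose compatible markings over the rings $\Lambda/\mathfrak m_\Lambda^\nu$. They induce markings of all $X_A$, functorially in $A$.

The forms $dw_i,d\bar z_i$ are a local basis of $\mathcal C^1_A$. Let $\mathcal C_A^{q,j}$ be spanned by the products of $q$ forms $dw_i$ and $j$ forms $d\bar z_i$. This is independent of the coordinates, and we call $q$ the *holomorphic degree*. We have $d=\partial_A+\bar\partial_A$, with summands of bidegrees $(1,0)$ and $(0,1)$.

The maps $\Omega^q_{X_A/A}\to(\mathcal C_A^{q,\bullet},\bar\partial_A)$ are quasi-isomorphisms, because all terms are $A$-flat and the reductions modulo $\mathfrak m_A$ are the Dolbeault resolutions. Thus $\Gamma(\mathcal C_A^\bullet)$ computes $H^*_{\rm dR}(X_A/A)=H^*(X,\mathbb C)\otimes A$, and the filtration by holomorphic degree induces $F$.

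**Lemma 6** (Deligne [De]). *The Hodge–de Rham spectral sequence of $X_A/A$ degenerates at $E_1$. If $\mathfrak a\subseteq A$ is an ideal with $\mathfrak m_A\mathfrak a=0$, then*

$$H^j(X,\Omega_X^q)\otimes\mathfrak a\longrightarrow H^j(X_A,\Omega^q_{X_A/A})=\operatorname{Gr}^q_FH^{q+j}_{\rm dR}(X_A/A)$$

*is injective.*

*Proof.* By induction on length, $H^j(\Omega^q_{X_A/A}\otimes_AM)$ has length at most $h^{q,j}(X)\operatorname{length}M$ for every finite $A$-module $M$. The total de Rham cohomology has length $\sum h^{q,j}(X)\operatorname{length}A$. So the spectral sequence degenerates, and equality holds for $M=A$. Injectivity follows by comparing lengths in the cohomology sequence of $0\to\mathfrak a\to A\to A/\mathfrak a\to0$. ∎

### 2.2. Superconnections

Write $\mathcal A_A=(\mathcal C^{0,\bullet}_A,\bar\partial_A)$ and $\mathcal A=\mathcal A_{\mathbb C}$. As a graded algebra, $\mathcal A_A=\mathcal A\otimes A$. We use the following theorem of Block ([Bk, §4]; see also [BSW, Chapters 5–6]).

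> Every perfect complex on a compact complex manifold is isomorphic in the derived category to a dg $\mathcal A$-module $\mathcal E=(\mathcal A\otimes_{\mathcal C^0}V,D)$, where $V$ is a bounded graded smooth vector bundle of finite rank. Locally, every such dg module is isomorphic to $\mathcal A\otimes_{\mathcal O_X}K$, with $K$ a bounded complex of finite free $\mathcal O_X$-modules.

Choose such a model for each $E_i$, and let $\mathcal E$, $V$, $D$ denote the direct sums. All connections and homomorphisms below are block diagonal with respect to $i$.

Let $L=\bigoplus_i\Gamma(\mathcal A\otimes\operatorname{End}V_i)$, graded by total degree, with differential $d_L=[D,\cdot\,]$. Choose an ordinary connection $\nabla$ on $V$ that preserves the grading. On $\mathcal C_A^\bullet\otimes V$ it splits as $\nabla'_A+\nabla''_A$, with summands of bidegrees $(1,0)$ and $(0,1)$. Write $D=\nabla''_{\mathbb C}+\gamma$ with $\gamma\in L^1$. For $a\in L^1\otimes\mathfrak m_A$ put

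$$D_a=\nabla''_A+\gamma+a,\qquad\Theta(a)=D_a^2\in L^2\otimes\mathfrak m_A .$$

Then

$$\Theta(a)=\Theta(0)+d_La+\rho(a)+a^2, \tag{1}$$

where $\rho=[\nabla''_A-\nabla''_{\mathbb C},\cdot\,]$ is an $A$-linear operator on $L\otimes A$ that vanishes modulo $\mathfrak m_A$. If $\Theta(a)=0$, let $\mathcal E_a$ be the dg module $(\mathcal A_A\otimes V,D_a)$.

**Lemma 7.** *Suppose $\Theta(a)=0$.*

*(i) Locally $\mathcal E_a\cong\mathcal A_A\otimes_{\mathcal O_{X_A}}K$, with $K$ a bounded complex of finite free $\mathcal O_{X_A}$-modules. Hence $\mathcal E_a$ is a deformation of $E$.*

*(ii) For every bounded dg $\mathcal A_A$-module $\mathcal M$, the complex $\Gamma\,\mathcal Hom_{\mathcal A_A}(\mathcal E_a,\mathcal M)$ computes $\operatorname{Ext}^*_{X_A}(\mathcal E_a,\mathcal M)$. In particular $H^*(L)=T^*$ as algebras.*

*Proof.* (i) The case $A=\mathbb C$ is Block's theorem. Let $A\to B$ be a small extension, and suppose that a local isomorphism is given over $B$. Lift the free module, its differential and the isomorphism to $A$ as graded objects. Then

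$$D_a=\bar\partial_A+d_K+b,\qquad b\in(\mathcal A\otimes\operatorname{End}K_0)^1\otimes\mathfrak a,$$

where $d_K$ is holomorphic and $K_0$ is the reduction modulo $\mathfrak m_A$.

The equation $D_a^2=0$ reads $d_K^2+[D,b]=0$. So $b$ is a cocycle in $\big((\mathcal A\otimes\operatorname{End}K_0)/\operatorname{End}K_0\big)\otimes\mathfrak a$. This complex of sheaves is acyclic by the Dolbeault lemma. Thus locally $b=b'+[D,g]$ with $b'$ holomorphic, and conjugation by $1+g$ turns $D_a$ into $\bar\partial_A+d_K+b'$.

(ii) The natural map $\mathcal Hom_{\mathcal A_A}(\mathcal E_a,\mathcal M)\to R\mathcal Hom_{\mathcal O_{X_A}}(\mathcal E_a,\mathcal M)$ is a quasi-isomorphism, since by (i) both sides are locally $\mathcal Hom_{\mathcal O_{X_A}}(K,\mathcal M)$. Its source is a bounded complex of fine sheaves. ∎

### 2.3. The Kuranishi family

Split the complex of vector spaces $L$. This gives cocycle representatives $T^*\subset L$, a projection $\operatorname{pr}:L\to T^*$ that kills boundaries, and a map $\eta$ of degree $-1$ with

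$$d_L\eta+\eta d_L=1-\operatorname{pr},\qquad\eta^2=0,\qquad\eta\operatorname{pr}=\operatorname{pr}\eta=0 .$$

Let $x\in T^1\otimes\mathfrak m$ be the tautological element. We work compatibly in all the rings $P/\mathfrak m^\nu$. By (1), the map $a\mapsto\Theta(a)-d_La$ is an $\mathfrak m$-adic contraction. So there is a unique solution of

$$a=x-\eta\big(\Theta(a)-d_La\big). \tag{2}$$

Define $\kappa=\operatorname{pr}\Theta(a)$, and let $J\subseteq\mathfrak m$ be the ideal generated by its coordinates.

Applying $\eta d_L$ to (2) and using $\eta d_L\eta=\eta$ gives $\eta\Theta(a)=0$. The Bianchi identity $[D_a,\Theta(a)]=0$ then gives

$$\Theta(a)=\kappa+\eta d_L\Theta(a)=\kappa-\eta\big(\rho\,\Theta(a)+[a,\Theta(a)]\big).$$

The operator applied to $\Theta(a)$ on the right is $P$-linear and vanishes modulo $\mathfrak m$. Iterating, we obtain

$$\Theta(a)\equiv\kappa\pmod{\mathfrak mJ}. \tag{3}$$

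In particular $a$ defines a formal deformation of $E$ over $R=P/J$.

**Proposition 8.** *This formal deformation is semiuniversal.*

*Proof.* Let $A\to B$ be a small extension with kernel $\mathfrak a$, and let $G$ be a deformation over $A$. Let $\varphi_B:R\to B$ be given, together with an isomorphism of deformations $\mathcal E_{\varphi_B(a)}\simeq G\otimes^L_AB$. We must lift $\varphi_B$ to a map $R\to A$ that induces $G$.

Lift $\varphi_B$ to $\varphi:P\to A$ and put $a'=\varphi(a)$. By (3), $\Theta(a')=\varphi(\kappa)\in T^2\otimes\mathfrak a$.

Represent $G$ by a bounded complex of flat $\mathcal O_{X_A}$-modules, and put $\mathcal M=\mathcal A_A\otimes G\simeq G$. By Lemma 7(ii), the given isomorphism is represented by a closed $\mathcal A_B$-linear map to $\mathcal M\otimes_AB$. Since the sheaves are fine, this lifts to an $\mathcal A_A$-linear map $u:\mathcal A_A\otimes V\to\mathcal M$ of degree zero. With the subscript $0$ denoting reduction modulo $\mathfrak m_A$, the error

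$$\varepsilon=d_{\mathcal M}u-uD_{a'}\in\Gamma\,\mathcal Hom^1_{\mathcal A}(\mathcal E,\mathcal M_0)\otimes\mathfrak a$$

satisfies $d\varepsilon=-u_0\,\varphi(\kappa)$.

By Lemma 7(ii), composition with $u_0$ is a quasi-isomorphism $L\to\Gamma\,\mathcal Hom_{\mathcal A}(\mathcal E,\mathcal M_0)$. Hence $\varphi(\kappa)=0$, and $\varepsilon=u_0y+dg$ for some $y\in T^1\otimes\mathfrak a$ and some $g$ with coefficients in $\mathfrak a$.

Replace $\varphi(x)$ by $\varphi(x)+y$. By (1) and (2), this replaces $a'$ by $a'+y$ and keeps $\varphi(\kappa)=0$. So the new $\varphi$ factors through $R$. The map $u-g:\mathcal E_{a'+y}\to\mathcal M$ is closed. It is a quasi-isomorphism because $u_0$ is one and all terms are $A$-flat. This proves versality.

Over $\mathbb C[t]/(t^2)$, with $\Lambda$ acting through $\mathbb C$, the family induces the deformations $\mathcal E_{ty}$ with $y\in T^1$. An isomorphism of deformations $\mathcal E_{ty}\simeq\mathcal E_{ty'}$ is represented by a closed map $u_0+tu_1$ with $[u_0]=1$. Closedness says $d_Lu_1=u_0y-y'u_0$, so $y=y'$. Thus the map on tangent spaces is bijective. ∎

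## 3. Proof of Theorem 3

Let $\operatorname{str}=\sum_ic_i\operatorname{str}_{V_i}$ be the weighted supertrace.

**Step 1: the semiregularity maps in the model.** Consider the dg algebra $\bigoplus_i\Gamma(\mathcal C^{\bullet,\bullet}\otimes\operatorname{End}V_i)$ with differential $[D,\cdot\,]$. By Lemma 7(ii), its part of holomorphic degree $q$ computes $\bigoplus_i\operatorname{Ext}^*(E_i,E_i\otimes\Omega^q_X)$.

The operator $\nabla'_{\mathbb C}:\mathcal E\to\Omega^1_X\otimes_{\mathcal O_X}\mathcal E$ is a connection on each term of the complex of $\mathcal O_X$-modules $\mathcal E$. It therefore splits the first jet sequence termwise, and the cocycle $\alpha_0=[\nabla'_{\mathbb C},D]$ represents $\pm\operatorname{At}(E)$ (compare [BF, §3]). The supertrace is the evaluation pairing between $\mathcal E$ and its dual, so it induces the trace map. Hence, for a cocycle $\xi\in L$,

$$[\operatorname{str}(\xi\,\alpha_0^q)]=\pm\,q!\,\sigma_q([\xi]). \tag{4}$$

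For such $\xi$, the Jacobi identity gives

$$[\alpha_0,\xi]=[D,[\nabla'_{\mathbb C},\xi]]. \tag{5}$$

So $\alpha_0$ and $\xi$ commute in cohomology.

**Step 2: a form representing $v_p\otimes1$.** Let $A$ be as in the theorem, and let $a$ also denote the image over $A$ of the solution of (2). On $\mathcal C^\bullet_A\otimes V$ consider the superconnection of total degree one

$$\mathbb A=\nabla+\gamma+a=D_a+\nabla'_A .$$

The supertrace kills endomorphisms of $V$ of nonzero degree, so $\operatorname{str}(\mathbb A^{2p})$ is a form of degree exactly $2p$. It is closed by the Bianchi identity. For $\mathbb A_t=\nabla+t(\gamma+a)$ we have the usual transgression formula [Qu]

$$\tfrac{d}{dt}\operatorname{str}(\mathbb A_t^{2p})=p\,d\operatorname{str}\big((\gamma+a)\,\mathbb A_t^{2p-2}\big).$$

Neither fact requires $D_a^2=0$.

The class of $E_i$ in topological $K$-theory is $\sum_j(-1)^j[V_i^j]$. Indeed, by the local normal form, $V_i$ with the form-degree-zero part of $D$ represents $E_i\otimes^L_{\mathcal O_X}\mathcal C^0$. Ordinary Chern–Weil theory for $\nabla=\mathbb A_0$ therefore gives

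$$[\operatorname{str}(\mathbb A^{2p})]=(-2\pi i)^p\,p!\;v_p\otimes1. \tag{6}$$

**Step 3: counting degrees.** Decompose the curvature by holomorphic degree:

$$\mathbb A^2=\Theta+\alpha+\beta,\qquad\Theta=D_a^2,\quad\alpha=[\nabla'_A,D_a],\quad\beta=(\nabla'_A)^2 .$$

The three terms are endomorphism-valued forms of holomorphic degrees $0$, $1$ and $2$.

Expand $(\Theta+\alpha+\beta)^p$ into words. Suppose a word has $n_0$ letters $\Theta$, $n_1$ letters $\alpha$ and $n_2$ letters $\beta$. Its holomorphic degree is

$$n_1+2n_2=p-(n_0-n_2).$$

By (3), its coefficients lie in $J^{n_0}A$. Since $J^{k+1}\subseteq\mathfrak mJ^k$, the word vanishes if $n_0>k$. This has two consequences.

First, all words of holomorphic degree less than $p-k$ vanish. By (6), $v_p\otimes1\in F^{p-k}$.

Second, a nonzero word of holomorphic degree $p-k$ has $(n_0,n_1,n_2)=(k,p-k,0)$. There are $\binom pk$ such words. We have $\Theta\equiv\kappa$ modulo $\mathfrak mJ$, $\alpha\equiv\alpha_0$ modulo $\mathfrak m$, and $\mathfrak mJ^kA=0$. So in each of these words we may replace $\Theta$ by $\kappa$ and $\alpha$ by $\alpha_0$.

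The component of $\operatorname{str}(\mathbb A^{2p})$ of holomorphic degree $p-k$ is therefore a $\bar\partial$-closed element of $\Gamma(\mathcal C^{p-k,p+k})\otimes J^kA$. By (5) and (4), its Dolbeault class is

$$\binom pk[\operatorname{str}(\kappa^k\alpha_0^{p-k})]=\pm\frac{p!}{k!}\,\sigma_{p-k}(\kappa^k).$$

Now compare with (6) and apply Lemma 6 with $\mathfrak a=J^kA$. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 4

### Proof of Theorem 1

Let $p\in I$ and $1\le k\le p$. Apply Theorem 3 to $A=P/(\mathfrak mJ^k+\mathfrak m^\nu)$. By hypothesis $v_p\otimes1\in F^p\subseteq F^{p-k+1}$, so $\sigma_{p-k}(\kappa^k)$ vanishes over $A$. This holds for all $\nu$. By Krull's intersection theorem,

$$\sigma_{p-k}(\kappa^k)\in H^{p+k}(X,\Omega_X^{p-k})\otimes\mathfrak mJ^k .$$

Hence the graded surjection

$$\operatorname{Sym}(T^2)^\vee\longrightarrow\bigoplus_kJ^k/\mathfrak mJ^k,\qquad\Phi\longmapsto\Phi(\kappa),$$

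kills the equations of $N_I$. This is the first assertion of (a).

We now use the reduction argument of Northcott and Rees [NR]. Choose linear forms $\lambda_1,\dots,\lambda_\delta$ on $T^2$ whose only common zero on $N_I$ is the origin. The quotient $\mathbb C[N_I]/(\lambda_1,\dots,\lambda_\delta)$ vanishes in large degrees. So the ideal $J'=(\lambda_1(\kappa),\dots,\lambda_\delta(\kappa))$ satisfies

$$J^{\nu+1}=J'J^\nu+\mathfrak mJ^{\nu+1}\qquad(\nu\gg0).$$

By Nakayama's lemma, $J^{\nu+1}=J'J^\nu\subseteq J'\subseteq J$. Thus $J$ and $J'$ have the same radical. Krull's height theorem gives $\dim R\ge\dim P-\delta$, which proves (a).

If $N_I=\{0\}$, then $J'=0$ and $J$ is nilpotent. If $S$ is reduced, then so are $\Lambda$ and $P$, and hence $J=0$. This proves (b). ∎

### Proof of Theorem 2

Put $d=e-\delta$. If $\delta=0$, Theorem 1(b) gives $\dim R_0=e$. So $\dim R_0=d$ in all cases.

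**(i)** Coherent sheaves have a convergent semiuniversal deformation over a germ $(M,0)\to(S,0)$ ([BK], as used in [BF, §5]). For a tuple, take the fibre product over $S$. By Proposition 8, the completed local ring of $M$ is $R$. If $\delta=0$, then $M\to S$ is smooth by Theorem 1(b), and a section extends the $E_i$.

In general, the hypotheses persist when $(S,0)$ is replaced by one of its irreducible components. So assume that this germ is irreducible. Theorem 1(a) gives $\dim M\ge\dim S+d$, and the fibre over $0$ has dimension $d$.

Choose $d$ functions on $M$ that restrict to a system of parameters on this fibre. Their zero locus $M'$ is finite over $S$ and has dimension at least $\dim S$. So $M'\to S$ is a surjective map of germs. Every $s$ near $0$ is therefore the image of a point of $M$ near $0$. The sheaves at that point have the required Chern characters, because Chern characters are locally constant in flat families.

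**(ii)** By GAGA and the Grothendieck existence theorem for perfect complexes [Li, §3.6], the formal family comes from perfect complexes on $\mathcal X\times_S\operatorname{Spec}R$. If $\delta=0$, there is a $\Lambda$-algebra map $R\to\Lambda$, and Artin approximation extends the $E_i$ over an étale neighbourhood of $0$.

In general, choose $d$ elements of $R$ that give a system of parameters of $R_0$. The quotient of $R$ by these elements is finite over $\Lambda$, and by Theorem 1(a) it has dimension at least $\dim\Lambda$. So some prime $\mathfrak p\subset R$ lies over a minimal prime of $\Lambda$, and hence over the generic point of $S$.

The complexes over the domain $R/\mathfrak p$ descend to a subalgebra of finite type over $S$. We obtain an irreducible variety $U$, a dominant map $U\to S$, and perfect complexes $G_i$ on $\mathcal X\times_SU$ that restrict to the $E_i$ at a point over $0$. The section $\sum c_i\operatorname{ch}_p(G_i)$ agrees with the given flat section at this point, and hence on all of $U$.

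Given $s\in S$, choose a smooth connected curve $C\to S$ whose image contains $s$, such that a dense open subset $C^\circ$ lifts to $U$. On $\mathcal X\times_SC^\circ$ the class $\sum c_i\operatorname{ch}_p(G_i)$ is represented by a rational algebraic cycle. Take its closure in $\mathcal X\times_SC$. The restrictions of the class of the closure to the fibres are algebraic and form a flat section over $C$. This section agrees with the given one over $C^\circ$, and hence also over $s$. ∎

### Proof of Corollary 4

Since $\operatorname{Hom}(E,E)=\mathbb C$ and $K_X$ is trivial, Serre duality shows that $\sigma_0=\operatorname{Tr}:\operatorname{Ext}^{2n}(E,E)\to H^{2n}(\mathcal O_X)$ is an isomorphism. So $\sigma_0(h^n)\neq0$, and $N_{\{n\}}=\{0\}$.

Here $e=0$, $P=\Lambda$ and $J=(f)$. Pairing with $[\omega]\in F^{2n}$ kills $F^1$. Theorem 3 with $p=k=n$, together with Krull's intersection theorem, gives $W\equiv cf^n$ modulo $\mathfrak mf^n$. The constant $c$ is a nonzero multiple of $\int_X\sigma_0(h^n)\cup\omega|_X$, so $c\neq0$. ∎

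## 5. Proof of Theorem 5

We use two standard facts.

* The maps $\sigma_q$ commute with pullback [BF, §4].
* Let $Z\cong\mathbb P^n$ be a submanifold with normal bundle $\Omega^1_Z$. Then the local-to-global spectral sequence gives $\operatorname{Ext}^*(\mathcal O_Z,\mathcal O_Z)=\mathbb C[h]/(h^{n+1})$, where $h$ spans $\operatorname{Ext}^2=H^1(Z,\mathcal N_Z)$ [HT, §1].

### 5.1. Proof of (a)

Let $n\ge2$ be such that $m=n+1$ is prime. In particular $n$ is even. Let $\Sigma=C_1\times C_2$ be a product of elliptic curves. Let $K\subset\Sigma^{[m]}$ be the generalized Kummer variety, of dimension $2n$, with symplectic form $\omega_K$. The group $\Sigma[m]$ acts on $K$ by translations and preserves $\omega_K$.

*Claim: translations act trivially on $H^j(K,\Omega^q_K)$ for $j\ne q$.*

Write $\mathsf H$ for the Hodge polynomial in variables $x,y$. Göttsche and Soergel [GS] proved

$$\mathsf H(\Sigma\times K)=\sum_{\nu\vdash m}\gcd(\nu)^4\,(xy)^{m-l(\nu)}\,\mathsf H(\Sigma^{(\nu)}),$$

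where $l(\nu)$ is the number of parts of $\nu$ and $\Sigma^{(\nu)}$ is the associated product of symmetric powers. They also proved that the same sum without the factors $\gcd(\nu)^4$ equals $\mathsf H(\Sigma^{[m]})$. As $m$ is prime, the difference of the two sums is $(m^4-1)(xy)^n\,\mathsf H(\Sigma)$.

Now $\Sigma^{[m]}=(\Sigma\times K)/\Sigma[m]$. So the non-invariant part of $H^*(K)$ has Hodge polynomial $(m^4-1)(xy)^n$. This proves the claim.

For $b\in C_2[m]$, let $Z_b\cong\mathbb P^n$ be the subvariety of $K$ formed by the effective divisors of degree $m$ on $C_1\times\{b\}$ with sum zero. These subvarieties are pairwise disjoint and are permuted transitively by translations. They are Lagrangian, because $\mathbb P^n$ has no holomorphic two-forms. So $\omega_K$ identifies $\mathcal N_{Z_b}$ with $\Omega^1_{Z_b}$.

Let $h_b\in\operatorname{Ext}^2(\mathcal O_{Z_b},\mathcal O_{Z_b})$ correspond to the hyperplane class. Translations permute the $h_b$. By the claim, $\sigma_q(h_b^k)$ is independent of $b$ for $k\ge1$. As in Corollary 4, $\sigma_0(h_b^n)\ne0$.

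The involution $g=(1,-1)$ of $\Sigma$ acts on $K$. It satisfies $g^*\omega_K=-\omega_K$ and $g(Z_b)=Z_{-b}$, so $g^*h_b=-h_{-b}$. Let $\mu:\widetilde K\to K$ be the blow-up of its fixed locus. The quotient $\psi:\widetilde K\to X=\widetilde K/g$ is a smooth projective variety.

Fix $b\neq0$. Then $Z_b$ is disjoint from $g(Z_b)$, so a neighbourhood of $Z_b$ embeds in $X$. Let $Z\subset X$ be the image of $Z_b$. We have $\psi^*\mathcal O_Z=\mu^*(\mathcal O_{Z_b}\oplus\mathcal O_{Z_{-b}})$. A suitable generator $h$ of $\operatorname{Ext}^2(\mathcal O_Z,\mathcal O_Z)$ pulls back to the $g$-invariant element $\mu^*(h_b,-h_{-b})$. Therefore

$$\psi^*\sigma_q(h^k)=\big(1+(-1)^k\big)\,\mu^*\sigma_q(h_b^k)\qquad(k\ge1).$$

Both $\psi^*$ and $\mu^*$ are injective on Hodge cohomology. Hence

$$\sigma_q(h)=0\ \text{ for all }q,\qquad\sigma_0(h^n)\neq0 .$$

This proves (a) for $\ell=1$.

For general $\ell$, take $Z^\ell\subset X^\ell$, of codimension $p=n\ell$. By the Künneth formula, $\operatorname{Ext}^2$ has a basis $h_1,\dots,h_\ell$, one element from each factor. Atiyah classes add and traces multiply under external tensor products. So every $\sigma_q(h_i)$ vanishes.

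For $\xi=\sum x_ih_i$, consider the Künneth component of $\sigma_{p-n}(\xi^n)$ that lies in $H^{2n}(\mathcal O_X)$ in the $i$-th factor and in $H^n(\Omega^n_X)$ in all other factors. It is a nonzero constant times

$$x_i^n\,[Z]\otimes\dots\otimes\sigma_0(h^n)\otimes\dots\otimes[Z].$$

If $\xi\in N_{\{p\}}$, this forces $x_i=0$ for each $i$. ∎

### 5.2. Proof of (b)

**The family.** On $\mathbb P^n\times\mathbb A^1$, consider the extension

$$0\to\Omega^1_{\mathbb P^n}\to\mathcal V\to\mathcal O\to0$$

whose class is $t$ times a generator of $H^1(\Omega^1_{\mathbb P^n})$. Let $\mathcal Y\to\mathbb A^1$ be the bundle of lines in $\mathcal V$, with fibres $Y_t$. Then $K_{Y_t}=\mathcal O(-n-1)$. Since $\mathcal V^\vee$ is globally generated, so is $\mathcal O(1)$. All cohomology of $Y_t$ is of type $(j,j)$.

The summand $\mathcal O$ of $\mathcal V|_{t=0}$ defines a section $Z\subset Y_0$ with normal bundle $\Omega^1_Z$. The bundle $\mathcal O(1)$ is trivial on $Z$. So a general section of $\mathcal O(2n+2)$ on $\mathcal Y$ cuts out on $Y_0$ a smooth divisor disjoint from $Z$.

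Let $\phi:\mathcal X\to\mathcal Y$ be the associated double cover. Near $t=0$ it is a smooth projective family of $2n$-folds with trivial canonical bundle. We have $\phi^{-1}(Z)=Z_+\sqcup Z_-$, and $\phi$ is a local isomorphism near each $Z_\pm$.

Put $E_\pm=\mathcal O_{Z_\pm}$, and let $(h_+,h_-)$ be the pullback of a generator of $\operatorname{Ext}^2(\mathcal O_Z,\mathcal O_Z)$. Let $s_{q,k}$ be the unweighted class $\sigma_q(h_+^k)$. For $k\ge1$ we have $H^{q+2k}(Y_0,\Omega^q)=0$, so the corresponding class of $h_-^k$ is $-s_{q,k}$. With the weights $c_\pm$, and for $\xi=(xh_+,yh_-)$, we get

$$\sigma_q(\xi^k)=(c_+x^k-c_-y^k)\,s_{q,k}. \tag{7}$$

In particular, $\ker\sigma_I$ always contains the line $c_+x=c_-y$.

**Neither sheaf extends modulo $t^2$.** A flat extension of $E_\pm$ would be locally cyclic, so its scheme-theoretic support would be a flat deformation of $Z_\pm$. This would give a flat deformation of $Z$ in $\mathcal Y$ modulo $t^2$. Such a deformation is a section of the projective bundle disjoint from $\mathbb P(\Omega^1)$. It would split $\mathcal V$ modulo $t^2$, which is impossible.

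**The classes $s_{0,n}$ and $s_{1,n-1}$ are nonzero.** The first is nonzero by Serre duality. For the second, apply Corollary 4 to $E_+$ alone. By the previous paragraph $(f)=(t)$. So $W$ vanishes to order exactly $n$, and

$$W'=\int_X\operatorname{ch}_n(E_+)\cup\frac{d[\omega]}{dt}$$

vanishes to order exactly $n-1$.

Suppose $s_{1,n-1}=0$. Theorem 3 with $p=n$, $k=n-1$ and $A=\mathbb C[t]/(t^n)$ gives $\operatorname{ch}_n(E_+)\otimes1\in F^2$ over $A$. By Griffiths transversality, $d[\omega]/dt\in F^{2n-1}$. Since $F^2\cup F^{2n-1}=0$, we get $W'\equiv0$ modulo $t^n$, a contradiction.

**Conclusion.** By (7), a point of $N_{\{n\}}$ satisfies

$$c_+x^{n-1}=c_-y^{n-1},\qquad c_+x^n=c_-y^n .$$

A nonzero solution has $xy\neq0$. Dividing the equations gives $x=y$, and then $c_+=c_-$.

Conversely, suppose $c_+=c_-$. By (7), the line $x=y$ lies in $N_{\{n\}}$. Moreover $v_p=c_+\phi^*\operatorname{ch}_p(\mathcal O_Z)$ remains Hodge for every $p$, because all cohomology of $Y_t$ is of type $(j,j)$. Yet neither sheaf deforms along the family. ∎
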